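# A short proof of the semicircle law and of smoothness of the density of states for two-dimensional band matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove the theorem of Disertori and Lager on the averaged density of states of two-dimensional Gaussian band matrices. Their cluster expansion is replaced by inclusion–exclusion and Schwarz's lemma, and no Grassmann variables are used. The proof is self-contained. It also gives a smaller error, covers $E=0$, and yields analyticity uniformly in the volume.

## 1. The result

Let $\Lambda=(\mathbb Z/L\mathbb Z)^2$, with graph distance $|j-k|$ and Laplacian $\langle u,-\Delta u\rangle=\sum_{j\sim k}|u_j-u_k|^2$. Put $J=(1-W^2\Delta)^{-1}$. Let $H$ be the centred Gaussian Hermitian matrix whose only non-zero covariances are $\mathbb E H_{jk}H_{kj}=J_{jk}$. Define
$$f(z)=L^{-2}\,\mathbb E\operatorname{Tr}(z-H)^{-1}\quad(\operatorname{Im}z>0),\qquad m(z)=\tfrac z2-i\sqrt{1-\tfrac{z^2}4}\quad(|z|<2).$$
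The averaged density of states is $\bar\rho_L(E)=-\pi^{-1}\operatorname{Im}f(E+i0)$. The semicircle density is $\rho_{sc}(E)=-\pi^{-1}\operatorname{Im}m(E)$.

### Previous results

Disertori, Pinson and Spencer [DPS] proved smoothness and $\bar\rho=\rho_{sc}+O(W^{-2})$ in dimension three. M. and T. Shcherbina [SS] treated dimension one by transfer matrices. In dimension two, the theorem of Disertori and Lager [DL, Theorem 1.1] is as follows. For $\alpha\in(0,1)$, $W\ge W_0(\alpha)$ and $|E|\le1.8$ bounded away from $0$, uniformly in the volume,
$$|\bar\rho_L-\rho_{sc}|\le W^{-2}e^{K(\ln W)^\alpha},\qquad |\partial_E^n(\bar\rho_L-\rho_{sc})|\le C_nW^{-1}(\ln W)^{n(\alpha+1)}e^{K(\ln W)^\alpha}.\tag{1}$$

Two points in the printed statement need care.

* The second bound is printed without subtracting $\rho_{sc}$. That version is false: for $n=0$ it contradicts the first bound, and by Theorem 1 below it fails for every $n$. We prove (1), and also the consequence $|\partial_E^n\bar\rho_L|\le C_n$ drawn in [DL].
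* The proof in [DL] tiles $\Lambda$ by squares of area $W^2(\ln W)^\alpha$, so it assumes $L^2\ge W^2(\ln W)^\alpha$. Some lower bound on $L$ is necessary, since for $L=1$ the density is Gaussian for every $W$.

I know of no other proof of (1), though I could not search the literature. Wegner estimates [PSSS] give only upper bounds. Local semicircle laws such as [EKYY] require $\operatorname{Im}z>0$ and $L$ at most a power of $W$.

### What is new

**Theorem 1.** *There are constants $W_0,R_0,C_0,C_1,\dots$ such that the following holds for $W\ge W_0$.*

*(a) If $L\ge R_0W$, then $\bar\rho_L-\rho_{sc}$ extends holomorphically to the $W^{-2}$-neighbourhood of $[-1.8,1.8]$, and is bounded there by $C_0W^{-2}(\ln W)^{12}$.*

*(b) If $n\ge0$, $L\ge R_0\sqrt{n+1}\,W$ and $|E|\le1.8$, then*
$$|\partial_E^n(\bar\rho_L-\rho_{sc})(E)|\le C_nW^{-2}(\ln W)^{12}.$$

This implies (1) for all $n$ and all $L^2\ge W^2(\ln W)^\alpha$. Indeed, choose $W_0(\alpha)\ge W_0$ so that $(\ln W)^\alpha\ge R_0^2$ and $C_0(\ln W)^{12}\le e^{(\ln W)^\alpha}$ for $W\ge W_0(\alpha)$. If $(\ln W)^\alpha\ge R_0^2(n+1)$, use (b). Otherwise $W$ is bounded in terms of $n$ and $\alpha$, and (a) with Cauchy's estimate suffices. By (a) and Montel's theorem, any limit as $L\to\infty$ has an analytic density on $[-1.8,1.8]$ obeying the same bounds.

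We start from the same integral as [DPS, DL], and we also sum over sets of blocks. The simplification is that the interaction is never differentiated in this expansion. One absolute-value bound (Lemma 8) gives a small factor per block, and Schwarz's lemma turns that same bound into spatial decay (Lemma 9). This removes the tree formula with its multi-links, the interpolated propagators, the estimates of minors, the local factorials and the sums over vertex positions. The Brascamp–Lieb inequality and the separate expansion for $E$-derivatives are not needed either.

**Borrowed ideas.** The dual integral goes back to Wegner, Schäfer and Efetov. The contour shift, the use of Neumann blocks, and the suppression of the second saddle by the determinant are from [DPS, DL]. Lemma 4 is an elementary form of supersymmetric localisation (Parisi–Sourlas). The Jensen step in Lemma 8 is the conditioning inequality of Guerra, Rosen and Simon, and (6) is an Agmon estimate. Complex decoupling parameters are familiar from constructive field theory, for instance from Balaban's work. Everything used beyond textbook facts is proved below.

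## 2. Conventions and reduction

Fix $|E|\le1.8$ and let $s=\sqrt{1-E^2/4}>0.43$. Write $m=m(z)$ and $\mu=\operatorname{Re}(1-m^2)$. We have $m+1/m=z$, and at $z=E$ we have $m=E/2-is$ and $\mu=2s^2$. So there is an absolute $r_0\in(0,0.1)$ such that on $\Omega=\{|z-E|<r_0\}$,
$$|m|\le2,\qquad \operatorname{Im}m\le-\tfrac14,\qquad \mu\ge\tfrac14 .$$
In particular $|1-ma|\ge1/8$ for real $a$. Let $\Omega_W=\{|z-E|<W^{-2}\}$.

We fix a parameter $R\ge1$, assume $L\ge RW$, and take $W$ large in terms of $R$. Constants $c,c_0,c_1>0$ are absolute. Constants $K$, and those in $O(\cdot)$, depend only on $R$. Put
$$\ell=\ln W,\qquad \varepsilon=\ell/W^{2},\qquad \tau=\ell^2/W,\qquad \delta=W^2\tau^3=\ell^6/W,\qquad \eta=W^{-c_0R^2},$$
where $c_0\le1$ is the constant in Lemma 6.

**Proposition 2.** *Suppose $c_0R^2\ge2$. Then $f$ continues holomorphically to $\Omega$, and there is a holomorphic $g$ on $\Omega$ with*
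$$|g|\le K\ell^{12}W^{-2}\ \text{ on }\Omega,\qquad |f-m-g|\le\eta\ \text{ on }\Omega_W.$$

*Proof of Theorem 1.* Let $R_0=\sqrt{2/c_0}$. Taking $R=R_0$ gives (a), the extension being $\frac i{2\pi}\big[(f-m)(z)-\overline{(f-m)(\bar z)}\big]$.

For (b), take $R=R_0\sqrt{n+1}$, so that $\eta=W^{-2n-2}$. Cauchy's estimates on the two discs give
$$|\partial^n(f-m)(E)|\le n!\,\big(Kr_0^{-n}\ell^{12}W^{-2}+W^{-2}\big)$$
once $W$ exceeds a threshold depending on $n$. Between $W_0$ and that threshold, use (a) and Cauchy's estimate, and enlarge $C_n$. ∎

The rest of the paper proves Proposition 2.

## 3. Two identities

For $z\in\Omega$ and $x=(a,b)\in\mathbb R^2$, set
$$v(x)=\frac{1-imb}{1-ma}\,e^{-m(a-ib)-m^2|x|^2/2},\qquad D(x)=m^2-\frac{m^2}{(1-ma)(1-imb)}.$$
Both $v$ and $vD$ are smooth on $\mathbb R^2$. Direct computation gives
$$(\partial_a-i\partial_b)v=-(a-ib)Dv,\qquad\text{and near }0:\quad \log v=O(|x|^3),\quad D=O(|x|).\tag{2}$$

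Let $Y\subset X\subset\Lambda$, and let $A$ be a complex symmetric matrix indexed by $X$ with $\operatorname{Re}A\ge\mu-\frac18$. On configurations $x=(a_j,b_j)_{j\in X}$ define the complex measure
$$d\nu_{A,Y}=e^{-\frac12\langle x,Ax\rangle}\,\det(A+D_Y)\prod_{j\in Y}v(x_j)\prod_{j\in X}\frac{da_j\,db_j}{2\pi}.$$
Here $\langle x,Ax\rangle=a^TAa+b^TAb$, and $D_Y$ is diagonal with entries $D(x_j)1_{j\in Y}$. The density is smooth. It has Gaussian decay because $\operatorname{Re}(A+m^21_Y)\ge\frac18$. Put
$$B=(-W^2\Delta+1-m^2)^{-1}.$$

**Lemma 3.** *For $z\in\Omega$ with $\operatorname{Im}z>0$, we have $f(z)-m=\int a_0\,d\nu_{B^{-1},\Lambda}$. The right side is holomorphic on $\Omega$.*

*Proof.* Let $a,b$ be independent centred real Gaussian vectors with covariance $J$. We identify vectors with diagonal matrices where convenient. For every matrix $M$,
$$\mathbb E\det(M-H)=\mathbb E\det(M-ib).\tag{3}$$
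Indeed, with $\partial_{jk}=\partial/\partial M_{jk}$, the two sides are $\exp(\frac12\sum J_{jk}\partial_{jk}\partial_{kj})\det M$ and $\exp(-\frac12\sum J_{jk}\partial_{jj}\partial_{kk})\det M$. They agree because $(\partial_{jk}\partial_{kj}+\partial_{jj}\partial_{kk})\det M=0$.

Next, $\det(z-H)^{-1}=\int_{\mathbb C^\Lambda}e^{i\psi^*(z-H)\psi}\prod_j\frac{d^2\psi_j}{i\pi}$. Let $r_j=|\psi_j|^2$. Complete the square in $H$, apply (3), and conjugate by the diagonal matrix $\bar\psi$. This gives
$$\mathbb E\,e^{-i\psi^*H\psi}\det(z'-H)=e^{-\frac12r^TJr}\,\mathbb E\det(z'-H+i\psi J\bar\psi)=\mathbb E\,e^{-ia^Tr}\det(z'-ib+irJ).$$
The last determinant is affine in each $r_j$, and
$$\frac1i\int_0^\infty e^{i(z-a)r}dr=\frac1{z-a},\qquad \frac1i\int_0^\infty ir\,e^{i(z-a)r}dr=-\frac1{(z-a)^2}.$$
Therefore
$$\mathbb E\frac{\det(z'-H)}{\det(z-H)}=\mathbb E\,\Phi,\qquad \Phi=\frac{\det\big(z'-ib-(z-a)^{-1}J\big)}{\prod_j(z-a_j)}.$$

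Differentiate in $z$, using $\partial_z\Phi=-\sum_j\partial_{a_j}\Phi$, and integrate by parts, using $J^{-1}\mathbf 1=\mathbf 1$. At $z'=z$, translation invariance gives $f=\mathbb E\,a_0\Phi$, while $\mathbb E\,\Phi=1$. Hence
$$f-m=\int(a_0-m)\,e^{-\frac12\langle x,J^{-1}x\rangle}\det\Big(J^{-1}-\frac1{(z-a)(z-ib)}\Big)\prod_j\frac{z-ib_j}{z-a_j}\,\frac{da_j\,db_j}{2\pi}.$$
Shift $a_j\to a_j+m$ and $ib_j\to ib_j+m$. No pole is crossed, since $\operatorname{Im}m<0<\operatorname{Im}z$ and the integrand is entire in $b$. The formula follows from $z-m=1/m$, $J^{-1}\mathbf 1=\mathbf 1$ and $J^{-1}=B^{-1}+m^2$. Holomorphy follows from the Gaussian decay. ∎

**Lemma 4.** *Every $\nu_{A,Y}$ has total mass $1$.*

*Proof.* Let $u_j=a_j-ib_j$, $\partial_j=\partial_{a_j}-i\partial_{b_j}$, $M=A+D_Y$ and $G=e^{-\frac12\langle x,Ax\rangle}\prod_{j\in Y}v(x_j)$. By (2), $\partial_jG=-(Mu)_jG$.

Fix $k\in X$. The cofactor $(\operatorname{adj}M)_{kj}$ does not involve row $j$ of $M$, so it does not depend on $x_j$. Cramer's rule therefore gives
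$$G\det M=-\frac1{u_k}\sum_j\partial_j\big(G\,(\operatorname{adj}M)_{kj}\big).$$
The functions in parentheses are Schwartz functions, and $1/u_k$ is locally integrable. So the terms with $j\ne k$ integrate to zero. For $j=k$ use the Cauchy–Pompeiu formula
$$-\frac1{2\pi}\int\frac{(\partial_a-i\partial_b)\varphi}{a-ib}\,da\,db=\varphi(0).$$
It sets $x_k=0$ and leaves the same integral with the site $k$ deleted. Induct on the number of sites. ∎

## 4. Gaussian estimates

Partition $\Lambda$ into rectangles, called *blocks*, with sides between $RW$ and $3RW$. We identify a set $X$ of blocks with its union, but **$|X|$ always denotes the number of blocks**. Let $\Delta_Q$ be the Neumann Laplacian of the rectangle $Q$, and put
$$N_Q=-W^2\Delta_Q+\mu,\qquad C=(-W^2\Delta+\mu)^{-1}.$$
For $z\in\Omega$ we have $\|B\|\le4$ and
$$c\varepsilon\le J_{00}\le K\varepsilon,\qquad (N_Q^{-1})_{jj}\le K\varepsilon,\qquad |B_{00}-J_{00}|+\sum_k|B_{0k}|^2+\sum_kC_{0k}^2\le KW^{-2}.\tag{4}$$
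To see this, note that $J$ has Fourier multiplier $\hat J(\xi)\asymp(1+W^2|\xi|^2)^{-1}$ for $\xi\in\frac{2\pi}L\mathbb Z^2\cap(-\pi,\pi]^2$. Since $L\ge W$, we get $L^{-2}\sum\hat J\asymp\varepsilon$ and $L^{-2}\sum\hat J^2\le KW^{-2}$. The multipliers of $B$ and $C$ are bounded by $4\hat J$, and $B-J=m^2BJ$. The same computation in the cosine basis treats $N_Q$. It also shows that the non-zero eigenvalues of $-W^2\Delta_Q$ are at least $c/R^2$.

Since $\operatorname{Re}B>0$, every principal submatrix $B_{XX}$ is invertible.

**Lemma 5.** *Let $z\in\Omega$, let $X$ be a non-empty set of blocks, and let $A=(B_{XX})^{-1}$. Then*

1. $\operatorname{Re}A\ge\bigoplus_{Q\in X}N_Q\ge\mu$;
2. $|A_{jk}|\le KW^4e^{-|j-k|/(8W)}$;
3. $|\det A|\le K^{|X|}\det\operatorname{Re}A$.

*Proof.* Let $P=B_{\Lambda X}A$. For $u\in\mathbb C^X$, the function $h=Pu$ equals $u$ on $X$, while $B^{-1}h$ equals $Au$ on $X$ and vanishes elsewhere. Hence $A=P^*B^{-1}P$, that is,
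$$\operatorname{Re}A=P^*C^{-1}P,\qquad \operatorname{Im}A=-\operatorname{Im}(m^2)\,P^*P.\tag{5}$$
In $\langle h,C^{-1}h\rangle$, discard all sites and edges that are not inside a block of $X$. This proves 1.

Let $\theta$ be a real function with $\theta h=0$ on $X$. Then $\langle\theta^2h,B^{-1}h\rangle=0$. Take real parts and use
$$\operatorname{Re}\,(\theta_i^2\bar h_i-\theta_j^2\bar h_j)(h_i-h_j)=|\theta_ih_i-\theta_jh_j|^2-(\theta_i-\theta_j)^2\operatorname{Re}\bar h_ih_j$$
to obtain
$$\tfrac14\|\theta h\|^2\le W^2\sum_{i\sim j}(\theta_i-\theta_j)^2|h_i||h_j|.\tag{6}$$

For 2, let $u$ be the unit vector $e_k$ and let $\theta_j=e^{|j-k|/(8W)}-1$. On each edge, $W^2(\theta_i-\theta_j)^2\le\frac1{32}(1+\theta_i)(1+\theta_j)$. So (6) gives $\|\theta h\|\le\frac12\|(1+\theta)h\|$, and hence $\|(1+\theta)h\|\le2\|h\|$. Also $\|h\|\le KW^2$, because $\mu\|h\|^2\le|A_{kk}|=|(B^{-1}h)_k|\le KW^2\|h\|$. Now use $A_{jk}=(B^{-1}h)_j$.

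For 3, let $\theta=\min(1,\operatorname{dist}(\cdot,X)/W)$, and let $\chi$ be the indicator of $\{\operatorname{dist}(\cdot,X)\le W+1\}$. By (6),
$$\|h\|^2\le\|\theta h\|^2+\|\chi h\|^2\le9\|\chi h\|^2,$$
so $P^*P\le9P^*\chi P$. By (5), $V=C^{-1/2}P(\operatorname{Re}A)^{-1/2}$ is an isometry. The matrix $S=(\operatorname{Re}A)^{-1/2}(\operatorname{Im}A)(\operatorname{Re}A)^{-1/2}$ then satisfies $0\le\pm S\le KV^*C^{1/2}\chi C^{1/2}V$ for one choice of sign. By (4),
$$\operatorname{Tr}S^2\le K\sum_{j,k}\chi_j\chi_kC_{jk}^2\le K|X|.$$
Finally, $|\det A|/\det\operatorname{Re}A=|\det(1+iS)|\le e^{\operatorname{Tr}S^2/2}$. ∎

## 5. One site and one block

We shall bound determinants by Hadamard's inequality. The resulting weight of one site is
$$\omega(t,x)=e^{|x|^2/W^2}\,|v(x)^t|\;\Gamma(tD(x)),\qquad \Gamma(\zeta)=\|e_0+\zeta Be_0\|+4W^{-2}.$$
Here $t\in\{0,1\}$. When $|x|\le\tau$ we also allow complex $t$, with $v^t=e^{t\log v}$. We ignore the null set where $D$ is undefined. By (4),
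$$\Gamma(\zeta)^2\le1+2J_{00}\operatorname{Re}\zeta+KW^{-2}(1+|\zeta|^2).\tag{7}$$
The two saddle points are $0$ and $p=(0,2s)$. Let $d(x)=\min(|x|,|x-p|)$.

**Lemma 6.**

1. *If $z\in\Omega$, $|x|\le\tau$ and $|t|\le1/\delta$, then $\omega\le e^{K/W^2}$.*
2. *If $z\in\Omega_W$, $t\in\{0,1\}$ and $|x-p|\le\tau$, then $\omega\le\exp\big(\frac\mu2|x|^2-\frac\mu2|x-p|^2-c_0\varepsilon\big)$.*
3. *If $z\in\Omega_W$ and $t\in\{0,1\}$, then $\omega\le\exp\big(\frac\mu2|x|^2-c_1d(x)^2+K\varepsilon\big)$ for all $x$.*

*Proof.* In case 1, (2) gives $|t\log v|\le KW^{-2}$ and $|tD|\le K\ell^{-4}$. Apply (7).

For $t=0$ we have $\omega=(1+4W^{-2})e^{|x|^2/W^2}$, so 2 and 3 are immediate if $c_1\le1/16$. Now let $t=1$. At $z=E$,
$$e^{-\mu|x|^2}|v(x)|^2=e^{-U(a)}(1+y)e^{-y},\tag{8}$$
where
$$U(a)=a^2+Ea+\ln(1-Ea+a^2),\qquad y=b(b-2s)=|1-imb|^2-1 .$$

*Proof of 2.* The right side of (8) is invariant under $b\mapsto2s-b$, which exchanges $0$ and $p$. By (2), it therefore equals $\exp(-\mu|x-p|^2+O(\tau^3))$ for $|x-p|\le\tau$. At $z=E$ we also have $1-2ism=m^2$, so $D(p)=m^2-1$ has real part $-\mu$.

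Near $p$, moving $z$ within $\Omega_W$ changes $\mu$, $\ln|v|$ and $D$ by $O(W^{-2})$. Thus (7) gives
$$\ln\omega\le\tfrac\mu2|x|^2-\tfrac\mu2|x-p|^2-\mu J_{00}+KW^{-2}.$$
The claim follows from $J_{00}\ge c\ell W^{-2}$.

*Proof of 3.* We have
$$U'(a)=a\,\frac{2a^2-Ea+4-E^2}{a^2-Ea+1}.$$
The two quadratics have discriminants $9E^2-32$ and $E^2-4$, both negative for $|E|\le1.8$. So the fraction is at least $c$, and $U(a)\ge ca^2$. Also
$$y-\ln(1+y)\ge\frac{y^2}{2(1+|y|)}\ge c\min(|b|,|b-2s|)^2 .$$
Hence (8) is at most $e^{-c\,d(x)^2}$.

By (7), $\Gamma(D)^2\le1+K\varepsilon(1+|D|^2)$. Moreover $|1-imb|^2(1+|D|^2)\le K(1+b^2)$. Since $|m-m(E)|\le KW^{-2}$ on $\Omega_W$, we get
$$e^{-\mu|x|^2}\omega^2\le e^{K(1+|x|^2)/W^2}\,e^{-U(a)}\big(1+y+K\varepsilon(1+b^2)\big)e^{-y}\le e^{K(1+|x|^2)/W^2}(1+K\varepsilon)\,e^{-c\,d(x)^2}.$$
Conclude using $|x|^2\le2d(x)^2+8$. ∎

Call a configuration $x$ on a block $Q$ *good* if $\|x\|_\infty:=\max_{j\in Q}|x_j|\le\tau$, and *bad* otherwise. Let $\mathbb E_Q$ denote expectation when $a$ and $b$ are independent centred Gaussians with covariance $N_Q^{-1}$.

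**Lemma 7.** *For $z\in\Omega_W$ there is a function $\Psi_Q$ on $(\mathbb R^2)^Q$, a finite sum of exponentials of convex functions, such that $\mathbb E_Q\Psi_Q\le2\eta$ and*
$$\max\big(1,\|a\|_\infty/\tau\big)\prod_{j\in Q}\omega(t,x_j)\le\Psi_Q(x)\qquad\text{for bad }x\text{ and }t\in\{0,1\}.\tag{9}$$

*Proof.* Let $\Pi x=x-\bar x$, where $\bar x$ is the mean over $Q$. Choose $0<\kappa\le\min(c_1,\frac14)$, depending only on $R$, with $-W^2\Delta_Q\ge16\kappa\Pi$. Define
$$\Psi_Q=\eta\,e^{\frac\mu2\|x\|^2-\frac\mu2\|x-p\|^2}+e^{K\ell}\sum_{q\in\{0,p\}}e^{\frac\mu2\|x\|^2-\frac\kappa2\|x-q\|^2+4\kappa\|\Pi x\|^2}\,e^{W(\|x-q\|_\infty-\tau)}.$$
All exponents are convex, since $\kappa\le\mu$.

*The bound (9).* If $\|x-p\|_\infty\le\tau$, then $\|a\|_\infty\le\tau$. The first term then suffices by Lemma 6(2), because $Q$ has at least $R^2W^2$ sites.

Otherwise $\|x-q\|_\infty>\tau$ for both saddles $q$, and so
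$$\max(1,\|a\|_\infty/\tau)\le\|x-q\|_\infty/\tau\le e^{W(\|x-q\|_\infty-\tau)}.$$
Let $q$ be the saddle nearest to $\bar x$. Then $|x_j-q|\le d(x_j)+2|x_j-\bar x|$, so $\sum_jd(x_j)^2\ge\frac12\|x-q\|^2-4\|\Pi x\|^2$. Lemma 6(3) now gives (9).

*The expectation.* The first term has expectation exactly $\eta$, because translation by the constant $p$ preserves $\langle x,\Delta_Qx\rangle$.

In the $q$-th summand, the quadratic exponential turns the Gaussian measure into $\det N_Q/\det N'$ times the Gaussian probability measure with mean $q$ and inverse covariance
$$N'=-W^2\Delta_Q+\kappa-8\kappa\Pi\ \ge\ N_Q/K .$$
By (4), this measure has single-site variances at most $K\varepsilon$. So under it, $e^{W\|x-q\|_\infty}\le\sum_je^{W|x_j-q|}$ has expectation at most $e^{K\ell}$. Since $0\le N_Q-N'\le K$, we also have
$$\det N_Q/\det N'\le e^{K\operatorname{Tr}(N')^{-1}}\le e^{K\ell}.$$
As $W\tau=\ell^2$, we conclude that $\mathbb E_Q\Psi_Q\le\eta+e^{K\ell-\ell^2}\le2\eta$. ∎

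## 6. Inclusion–exclusion and Schwarz's lemma

From now on $c_0R^2\ge2$, so $\eta\le\delta$. For a set $Y$ of blocks, put $F(Y)=\int a_0\,d\nu_{B^{-1},Y}$. Then $F(\emptyset)=0$, and $F(\Lambda)=f-m$ by Lemma 3.

Let $Q_0$ be the block containing $0$. Below, $X$ ranges over sets of blocks containing $Q_0$. Put $X'=X\setminus\{Q_0\}$, except that $X'=X$ when $X=\{Q_0\}$. Inclusion–exclusion gives
$$f-m=\sum_XT_X,\qquad T_X=\sum_{Z\subset X'}(-1)^{|Z|}F(X\setminus Z).\tag{10}$$
The exception is harmless because $F(\emptyset)=0$.

Fix $X$ and let $A=(B_{XX})^{-1}$. The measure $\nu_{B^{-1},Y}$ is the normalised complex Gaussian measure with covariance $B$, multiplied by $\det(1+D_YB_{YY})\prod_{j\in Y}v(x_j)$. The marginal of that Gaussian on $X$ has covariance $B_{XX}$. Hence $F(Y)=\int a_0\,d\nu_{A,Y}$ for $Y\subset X$.

For symmetric $\tilde A$ with $\|\tilde A-A\|\le W^{-2}$, define
$$T_X(\tilde A)=\sum_{Z\subset X'}(-1)^{|Z|}\int a_0\,d\nu_{\tilde A,X\setminus Z}.$$
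This is holomorphic in $\tilde A$, and $T_X(A)=T_X$. Let $T_X^0$ be $T_X(A)$ with the integrals restricted to configurations that are good on every block of $X$. It is holomorphic in $z\in\Omega$.

**Lemma 8.** *Let $M_X=\tau K^{|X|}\delta^{|X'|}$, with $K$ large enough. Then $|T_X^0|\le M_X$ on $\Omega$. On $\Omega_W$,*
$$|T_X(\tilde A)|\le M_X,\qquad |T_X-T_X^0|\le(\eta/\delta)\,M_X .$$

*Proof.* Fix a configuration $x$, and let $\mathcal B\subset X$ be its set of bad blocks. Let $t=(t_j)$ be constant on blocks, with $t_Q\in\{0,1\}$ on bad blocks and $t_Q\in\mathbb C$ on good ones. Put
$$\Theta(t)=e^{-\frac12\langle x,\tilde Ax\rangle}\det(\tilde A+tD_X)\prod_{j\in X}v(x_j)^{t_j}.$$
Row $j$ of the matrix
$$(\tilde A+tD_X)A^{-1}=1+tD_XB_{XX}+(\tilde A-A)B_{XX}$$
has norm at most $\Gamma(t_jD(x_j))$. By Hadamard's inequality,
$$|\Theta(t)|\le|\det A|\,e^{-\frac12\langle x,(\operatorname{Re}A)x\rangle}\prod_{j\in X}\omega(t_j,x_j).$$

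The integrand of $T_X(\tilde A)$ is obtained from $a_0\Theta$ by taking the difference between $t_Q=1$ and $t_Q=0$ for each $Q\in X'$, with $t_{Q_0}=1$ if $Q_0\notin X'$. On a good block, write this difference as
$$\oint_{|t_Q|=1/\delta}\frac{\Theta\,dt_Q}{2\pi i\,t_Q(t_Q-1)},$$
which gains a factor $2\delta$. On a bad block, use the triangle inequality. By Lemma 6(1) and (9), the integrand is at most
$$\tau K^{|X|}\delta^{|X'\setminus\mathcal B|}\,|\det A|\,e^{-\frac12\langle x,(\operatorname{Re}A)x\rangle}\prod_{Q\in\mathcal B}\Psi_Q(x).$$
By Lemma 5(3), the configurations with a given bad set $\mathcal B$ therefore contribute at most
$$\tau K^{|X|}\delta^{|X'|-|\mathcal B|}\;\mathbb E\prod_{Q\in\mathcal B}\Psi_Q,$$
where $a$ and $b$ are now independent centred Gaussians with covariance $(\operatorname{Re}A)^{-1}$.

By Lemma 5(1), adding independent centred Gaussians raises this covariance to $\bigoplus N_Q^{-1}$. The product $\prod\Psi_Q$ is a sum of exponentials of convex functions, so it is convex. By Jensen's inequality its expectation can only increase. The blocks are then independent, and Lemma 7 gives
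$$\mathbb E\prod_{Q\in\mathcal B}\Psi_Q\le(2\eta)^{|\mathcal B|}.$$

Sum over the $2^{|X|}$ sets $\mathcal B$. For $\tilde A=A$, the term $\mathcal B=\emptyset$ is $T_X^0$. Its bound did not use Lemma 7, so it holds on all of $\Omega$. Every other term carries a factor $\eta/\delta\le1$. ∎

For a pair of blocks $e=\{Q,Q'\}$, let $\lambda(e)=\lfloor\operatorname{dist}(Q,Q')/W\rfloor$ if this number is at least $\ell^2$, and call $e$ *far*. Otherwise put $\lambda(e)=0$ and call $e$ *near*. Let $\lambda(X)$ be the minimum of $\sum_{e\in\mathcal T}\lambda(e)$ over all trees $\mathcal T$ with vertex set $X$.

**Lemma 9.** *On $\Omega_W$, $\;|T_X|\le e^{-\lambda(X)/16}M_X$.*

*Proof.* For each far pair $e$ in $X$, multiply the entries of $A$ joining its two blocks by a complex variable $w_e$ with $|w_e|\le e^{\lambda(e)/16}$. Call the resulting symmetric matrix $\tilde A$. By Lemma 5(2),
$$\|\tilde A-A\|\le KW^4\sum_{k:\,|k|\ge W\ell^2}e^{-|k|/(16W)}\le KW^6e^{-\ell^2/32}\le W^{-2}.$$
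So $T_X(\tilde A)$ is holomorphic in the $w_e$, and it is bounded by $M_X$.

Consider a monomial $\prod w_e^{n_e}$ of its Taylor series. Suppose that the near pairs, together with the pairs having $n_e>0$, do not connect $X$. Set all the other variables $w_e$ to zero, which does not change the coefficient of this monomial. Then $\tilde A$ is block diagonal for a splitting $X=X_1\sqcup X_2$ with $Q_0\in X_1$ and $\emptyset\ne X_2\subset X'$.

Each integral $\int a_0\,d\nu_{\tilde A,X\setminus Z}$ now factorises, and by Lemma 4 its $X_2$-factor equals $1$. The integral thus does not depend on $Z\cap X_2$, so the alternating sum vanishes. The coefficient is therefore zero.

It follows that every monomial that occurs has $\sum n_e\lambda(e)\ge\lambda(X)$. Substitute $w_e=w^{\lambda(e)}$. We obtain a holomorphic function on $|w|<e^{1/16}$ that is bounded by $M_X$, vanishes to order at least $\lambda(X)$ at $0$, and equals $T_X$ at $w=1$. Apply Schwarz's lemma. ∎

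*Proof of Proposition 2.* Lemma 3 provides the continuation of $f$. For every block $Q$,
$$\sum_{Q'\ne Q}e^{-\lambda(\{Q,Q'\})/32}\le K\ell^4 .$$
A set $X$ of $k+1$ blocks, with a minimising tree rooted at $Q_0$, is the image of one of at most $4^k$ rooted plane trees with $k$ edges. Summing over the positions of the vertices, starting from the leaves, gives
$$\sum_{|X|=k+1}e^{-\lambda(X)/32}\le(K\ell^4)^k .$$
For these $X$ we have $|X'|=\max(1,k)$. Since $\ell^4\delta\to0$ as $W\to\infty$,
$$\sum_XM_X\,e^{-\lambda(X)/32}\le K\tau\Big(\delta+\sum_{k\ge1}(K\ell^4\delta)^k\Big)\le K\tau\delta\ell^4=K\ell^{12}W^{-2}.\tag{11}$$

Define
$$g=\sum_{X:\ \lambda(X)=0}T_X^0 .$$
This function is holomorphic on $\Omega$. By Lemma 8 and (11), it is bounded there by $K\ell^{12}W^{-2}$.

If $\lambda(X)\ne0$, then $\lambda(X)\ge\ell^2$. So on $\Omega_W$, (10), (11) and Lemmas 8 and 9 give
$$|f-m-g|\le\sum_{\lambda(X)=0}|T_X-T_X^0|+\sum_{\lambda(X)\ge\ell^2}|T_X|\le K\tau\delta\ell^4\Big(\frac\eta\delta+e^{-\ell^2/32}\Big)\le\eta$$
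for $W$ large in terms of $R$. This proves Proposition 2, and with it Theorem 1. ∎

## References

These are cited for credit only. No result from them is used in the proof.

* [DL] M. Disertori, M. Lager, *Density of states for random band matrices in two dimensions*, arXiv (June 2016); Ann. Henri Poincaré 18 (2017).
* [DPS] M. Disertori, H. Pinson, T. Spencer, *Density of states for random band matrices*, Comm. Math. Phys. 232 (2002).
* [EKYY] L. Erdős, A. Knowles, H.-T. Yau, J. Yin, *The local semicircle law for a general class of random matrices*, Electron. J. Probab. 18 (2013).
* [PSSS] R. Peled, J. Schenker, M. Shamis, S. Sodin, *On the Wegner orbital model*, Int. Math. Res. Not. (2019).
* [SS] M. Shcherbina, T. Shcherbina, *Transfer matrix approach to 1d random band matrices: density of states*, J. Stat. Phys. 164 (2016).
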